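\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of Cut Sparsification in Capacitated Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bencz\'ur and
Karger that any weighted graph on $n$ vertices can be reduced, in
near-linear time, to $O(n\log n/\epsilon^2)$ edges while every cut keeps
its value to within a factor $1\pm\epsilon$. The construction repeatedly
sets aside some spanning forests and halves the other edges. Its analysis
rests on one observation: the sampled part of a cut is determined by the
cut's intersection with any one of the forests, and one of these
intersections is small. The proof uses no edge strengths, cut-counting
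theorem, splitting-off or matrix inequality. It handles arbitrary weights
with one summation, and gives a running time of $O(m\log n)$ on a graph
with $m$ edges.
\end{abstract}

\section{Introduction}

Bencz\'ur and Karger~\cite{BK} showed that every undirected graph has a
sparse reweighted subgraph with nearly the same cut values, and that one
can be found quickly by random sampling. Any one cut is easily shown to
survive sampling. The difficulty is that exponentially many cuts must
survive at once.

Their proof begins with Karger's uniform sampling theorem~\cite{Kar99},
which depends on a bound for the number of near-minimum cuts. They extend
it to all graphs by decomposing the graph according to \emph{edge
strength}. A second, longer argument shows how to estimate strengths, and
a third adapts the estimation to large weights.

Fung, Hariharan, Harvey and Panigrahi~\cite{FHHP} replaced strength by
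ordinary connectivity. To do so they counted the \emph{projections} of
cuts onto well-connected edges, by combining random contraction with
splitting-off. Their theorem allows simpler algorithms. Abraham, Durfee,
Koutis, Krinninger and Peng~\cite{ADKKP}, following Koutis~\cite{Kou},
repeatedly set aside maximum spanning forests and sample half of what is
left, obtaining $n\cdot\mathrm{poly}(\log n,1/\epsilon)$ edges for
polynomially bounded weights. Forster and de~Vos~\cite{FdV} use such
forests to obtain $O(n\log n/\epsilon^2)$ edges in $O(m\log n)$ time or
better. Their analysis applies the projection count to separate weight
classes, and it treats unbounded weights by a further argument.

Other approaches preserve more than cuts, and use correspondingly heavier
tools. Sampling by effective resistance~\cite{SS} needs matrix
concentration and, to be fast, a Laplacian solver. Sparsifiers with
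$O(n/\epsilon^2)$ edges come from matrix potential functions or convex
geometry~\cite{BSS,RR20,RR26,BKMT,Vau}.

\subsection{Results}

We show that the forest approach has a direct analysis, which needs none
of this machinery and proves the main theorem of~\cite{BK} (their
Theorem~1.1) in full.

\begin{theorem}\label{thm:main}
Fix a constant $d>0$. Given an undirected graph $G$ with $n$ vertices, $m$
edges and arbitrary positive weights, and given $0<\epsilon\le1$, we can
construct in $O(m\log n)$ time a random reweighted subgraph $G'$ such that
\begin{itemize}
\item $G'$ has $O(n\log n/\epsilon^2)$ edges, and
\item with probability at least $1-n^{-d}$, each cut has a value in $G'$
between $1-\epsilon$ and $1+\epsilon$ times its value in $G$.
\end{itemize}
\end{theorem}

The time bounds in~\cite{BK} are $O(m\log^2n)$ for unweighted graphs and
$O(m\log^3n)$ for weighted ones. The better bound above is already
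in~\cite{FdV}; our contribution is the proof. The cut approximation
algorithms of~\cite{BK} can be run on $G'$ as before, and integer weights
remain integers. We do not revisit the separate results of~\cite{BK} on
sampling by strength and on flows, which Theorem~\ref{thm:main} does not
require.

\subsection{Method}

Consider an unweighted graph. Remove $k$ spanning forests, one after
another, and let $R$ be the set of edges left over. Give each edge of $R$
a random sign, which says whether it is to be deleted or doubled. The
error in a cut is then a sum of signs, and we control it with the only
outside fact that we use.

\begin{lemma}[Chernoff--Hoeffding~\cite{Hoe}]\label{lem:chernoff}
If $S$ is a sum of $N$ independent uniform $\pm1$ variables and $a>0$,
then $\Pr[\,|S|>\sqrt{2aN}\,]\le 2e^{-a}$.
\end{lemma}

(For $N\ge1$, apply Markov's inequality to
$\mathrm{E}[e^{\pm tS}]=\cosh^N t\le e^{t^2N/2}$ with $t=\sqrt{2a/N}$.)

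A cut with $c$ edges has at most $c/k$ of them in one of the forests.
These few edges determine which edges of $R$ cross the cut. So there are
only about $n^{c/k}$ sums to examine for cuts of size $c$, and each
exceeds $\epsilon c$ in absolute value with probability at most
$2e^{-\epsilon^2c/2}$. A union bound succeeds as soon as $k$ is a large
multiple of $(\log n)/\epsilon^2$.

For a weighted graph we build the forests greedily, heaviest edge first.
The argument just given then applies to every prefix of the sorted edge
list, and the weighted graph is a nonnegative combination of these
prefixes. Finally, we take $k$ proportional to $m/n$ and repeat. The errors
of successive rounds form a geometric series, so repetition costs only a
constant factor.

The ingredients have earlier sources. Peeling off forests is due to
Nagamochi and Ibaraki~\cite{NI}. Our halving step is essentially that
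of~\cite{ADKKP}, and we compute the forests as in~\cite{FdV}. Describing a
cut by its few edges in one tree of a packing is how Karger~\cite{Kar00}
finds and counts near-minimum cuts. Counting only the sampled part of a
cut is the idea of~\cite{FHHP}, and related linear-algebraic reasoning
appears in code sparsification~\cite{KPS}. Our sum over prefixes imitates
the sum over strength levels in~\cite{BK}. The geometric error schedule,
and the device of reversing all the signs, are familiar from discrepancy
methods~\cite{RR20,Vau}. What we have not seen before is the use of the
algorithm's own forests to index the union bound, prefix by prefix. This
is what removes both the counting theorem and the weight classes.

\subsection{Definitions}

We identify a \emph{cut} with the set $C$ of edges crossing a partition of
the vertices into two sides. Its \emph{value} is $\sum_{e\in C}u_e$, where
$u_e$ is the weight of $e$. Adding or comparing two weights takes unit
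time. We assume $n\ge2$ and write
\[
\rho=(d+6)\ln n .
\]
A graph with fewer than $n$ edges needs no sparsification. In any other
graph we discard loops and merge parallel edges, adding their weights.
This takes $O(m)$ time by bucket sorting and changes no cut value. Thus we
may assume $m\le n^2/2$.

\subsection{Outline}

Section~\ref{sec:halving} analyzes one halving step and then repeats it to
prove Theorem~\ref{thm:main}. Section~\ref{sec:forests} bounds the running
time of a step.

\section{Approximating Cuts via Halving}\label{sec:halving}

\subsection{Halving}

Procedure {\tt Halve} in Figure~\ref{fig:halve} runs Kruskal's algorithm
with $k$ forests in place of one. It keeps the forest edges, deletes at
least half of the other edges, and doubles the weights of the rest. Note
that the forests and the set $R$ are fixed before any sign is drawn.

\begin{figure}[htbp]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
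{\bf procedure} {\tt Halve}$(G)$

\smallskip
{\bf input:} a weighted graph with $n$ vertices and $m\ge2n$ edges
\begin{enumerate}
\item Let $k=\lfloor m/(2n)\rfloor$, and let $F_1,\dots,F_k$ and $R$ be empty.
\item Sort the edges as $e_1,\dots,e_m$, heaviest first.
\item For $j=1,\dots,m$, add $e_j$ to the first forest $F_i$ in which it
closes no cycle. If there is no such forest, add it to $R$.
\item Draw independent uniform signs $\sigma_e=\pm1$ for $e\in R$, and set
$\sigma_e=0$ for $e\notin R$.
\item If $\sum_e\sigma_e>0$, reverse all the signs.
\item Give each edge $e$ weight $(1+\sigma_e)u_e$, and delete the edges of
weight $0$.
\end{enumerate}
\end{minipage}}
\caption{Procedure {\tt Halve} removes at least a quarter of the edges}
\label{fig:halve}
\end{figure}

\subsection{The Halving Theorem}

\begin{theorem}[Halving]\label{thm:halving}
Let $G$ have $m\ge2n$ edges, and let $\eta=3\sqrt{\rho n/m}$. Then
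\begin{enumerate}
\item {\tt Halve}$(G)$ has at most $3m/4$ edges, and
\item with probability at least $1-n^{-(d+2)}$, the value of each cut
changes by at most $\eta$ times its value in $G$.
\end{enumerate}
\end{theorem}

\subsubsection{Bounding the number of edges}

The forests hold at most $kn\le m/2$ edges, so $|R|\ge m/2$. After Step~5
at least half of $R$ has sign $-1$ and is deleted. This proves the first
claim.

\subsubsection{Bounding the error in a prefix}

We ignore the weights for the moment. Write $E_j=\{e_1,\dots,e_j\}$, and
write $\sigma(X)=\sum_{e\in X}\sigma_e$ for a set $X$ of edges.

\begin{lemma}\label{lem:prefix}
With probability at least $1-n^{-(d+2)}$, every cut $C$ and every $j$
satisfy
\[
|\sigma(C\cap E_j)|\le\eta\,|C\cap E_j| .
\]
\end{lemma}

\begin{proof}
Reversing the signs does not affect the claim, so we work with the
independent signs of Step~4.

Fix $i$ and $j$. Each edge $e\in R\cap E_j$ was rejected by $F_i$, so its
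endpoints are joined by a path $P_e$ of earlier edges of $F_i$. In
particular $P_e\subseteq F_i\cap E_j$. For $D\subseteq F_i\cap E_j$ define
\[
X_{ij}(D)=\{e\in R\cap E_j:\ |P_e\cap D|\text{ is odd}\}.
\]
A path has its ends on opposite sides of a cut exactly when it crosses the
cut an odd number of times. Hence, for every cut $C$,
\begin{equation}\label{eq:parity}
C\cap R\cap E_j=X_{ij}(C\cap F_i\cap E_j).
\end{equation}

We claim that, with the stated probability, all triples $(i,j,D)$ satisfy
\begin{equation}\label{eq:good}
|\sigma(X_{ij}(D))|\le\sqrt{2\rho\,|D|\,|X_{ij}(D)|}.
\end{equation}
If $D$ is empty then both sides are $0$. If $|D|=s\ge1$ then, by
Lemma~\ref{lem:chernoff}, the inequality fails with probability at most
$2e^{-\rho s}=2n^{-(d+6)s}$. There are $km\le n^3/8$ pairs $(i,j)$, and a
forest has at most $n^s$ subsets of size $s$. So the probability of any
failure is at most
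\[
\frac{n^3}{8}\sum_{s\ge1}n^s\cdot2n^{-(d+6)s}\le n^{-(d+2)} .
\]

Now suppose that \eqref{eq:good} holds for all triples. Take any cut $C$
and any $j$, and let $c=|C\cap E_j|$. The $k$ forests are disjoint, so for
some $i$ the set $D=C\cap F_i\cap E_j$ has at most $c/k$ edges. By
\eqref{eq:parity}, $X_{ij}(D)$ is the part of $C\cap E_j$ that carries
nonzero signs, and so it has at most $c$ edges. Therefore
\[
|\sigma(C\cap E_j)|=|\sigma(X_{ij}(D))|
\le\sqrt{2\rho\cdot(c/k)\cdot c}\le\eta c,
\]
where the last step uses $k\ge m/(4n)$.
\end{proof}

\subsubsection{Restoring the weights}

Let $\Delta_j=u_{e_j}-u_{e_{j+1}}$ for $j<m$, and let $\Delta_m=u_{e_m}$.
These numbers are nonnegative because the edges are sorted, and the weight
of an edge $e$ is the sum of $\Delta_j$ over the prefixes $E_j$ that
contain it. When the conclusion of Lemma~\ref{lem:prefix} holds, the change
in the value of any cut $C$ is thus
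\[
\Bigl|\sum_{e\in C}\sigma_eu_e\Bigr|
=\Bigl|\sum_j\Delta_j\,\sigma(C\cap E_j)\Bigr|
\le\eta\sum_j\Delta_j\,|C\cap E_j|
=\eta\sum_{e\in C}u_e .
\]
This completes the proof of the Halving Theorem. \qed

\subsection{Repeated Halving}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=2500\rho n/\epsilon^2$, which exceeds $2n$. Apply {\tt Halve}
repeatedly, with fresh signs, until at most $M=O(n\log n/\epsilon^2)$
edges remain. Call the result $G'$.

Each round removes an edge, so there are at most $n^2$ rounds. Apply the
Halving Theorem to each round, conditioned on the earlier ones. With
probability at least $1-n^{-d}$, all rounds meet their error bounds.

Number the rounds backwards, with the last as round $0$. Round $t$ starts
with more than $(4/3)^tM$ edges, so its error bound $\eta_t$ is at most
$(3\epsilon/50)(3/4)^{t/2}$. Since $\sum_{t\ge0}(3/4)^{t/2}<8$, we have
$\sum_t\eta_t\le\epsilon/2$. Over all the rounds, then, each cut value is
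multiplied by a factor between
\[
\prod_t(1-\eta_t)\ge1-\epsilon/2
\qquad\text{and}\qquad
\prod_t(1+\eta_t)\le e^{\epsilon/2}\le1+\epsilon .
\]

By Lemma~\ref{lem:time} below, a round takes $O(\log n)$ time per edge.
The edge counts of the rounds sum to at most $4m$, so the total time is
$O(m\log n)$.
\end{proof}

\section{Finding the Forests}\label{sec:forests}

\begin{lemma}\label{lem:time}
{\tt Halve} can be implemented in $O(m\log n)$ time.
\end{lemma}

\begin{proof}
Sorting takes $O(m\log n)$ time, so only Step~3 needs attention. For each
forest, keep a list of the vertices in each component, and label each
vertex with its component. We can then test in constant time whether an
edge closes a cycle. When two components merge, relabel the smaller one. A
vertex is relabeled at most $\log_2n$ times per forest, since its
component at least doubles each time. Maintaining all the forests
therefore costs $O(kn\log n)=O(m\log n)$.

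Every edge of $F_{i+1}$ was rejected by $F_i$, so vertices connected in
$F_{i+1}$ are also connected in $F_i$. The forests that reject a given
edge thus form an initial segment of $F_1,\dots,F_k$. Binary search finds
the end of this segment with $O(\log n)$ tests.
\end{proof}

\section{Conclusion}

We have derived the Bencz\'ur--Karger theorem, including its running time,
from Kruskal's algorithm, the parity of a cut along a path, and the tail
bound for a sum of signs. The factor $\log n$ in the size of $G'$ comes
from the union bound in Lemma~\ref{lem:prefix}, where we pay for naming
forest edges. It is known that this factor is not necessary~\cite{BSS}. It
would be interesting to remove it with an equally elementary argument,
perhaps by choosing the signs in a correlated way.

\begin{thebibliography}{BKMT26}

\bibitem[ADK+16]{ADKKP}
I.~Abraham, D.~Durfee, I.~Koutis, S.~Krinninger and R.~Peng.
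On fully dynamic graph sparsifiers.
In \emph{Proc.\ FOCS}, pages 335--344, 2016.

\bibitem[BK02]{BK}
A.~A.~Bencz\'ur and D.~R.~Karger.
Randomized approximation schemes for cuts and flows in capacitated graphs.
arXiv preprint, July 2002. Journal version in
\emph{SIAM J.\ Comput.}, 44(2):290--319, 2015.

\bibitem[BKMT26]{BKMT}
A.~Basu, P.~K.~Kothari, R.~Meka and S.~Tudose.
Optimal sparsifiers for abelian Cayley graphs.
arXiv:2607.08261, 2026.

\bibitem[BSS12]{BSS}
J.~Batson, D.~A.~Spielman and N.~Srivastava.
Twice-Ramanujan sparsifiers.
\emph{SIAM J.\ Comput.}, 41(6):1704--1721, 2012.

\bibitem[FdV21]{FdV}
S.~Forster and T.~de~Vos.
Faster cut sparsification of weighted graphs.
arXiv:2112.03120, 2021.

\bibitem[FHHP19]{FHHP}
W.~S.~Fung, R.~Hariharan, N.~J.~A.~Harvey and D.~Panigrahi.
A general framework for graph sparsification.
\emph{SIAM J.\ Comput.}, 48(4):1196--1223, 2019.
See also arXiv:1004.4080 and arXiv:1005.0265.

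\bibitem[Hoe63]{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J.\ Amer.\ Statist.\ Assoc.}, 58:13--30, 1963.

\bibitem[Kar99]{Kar99}
D.~R.~Karger.
Random sampling in cut, flow, and network design problems.
\emph{Math.\ Oper.\ Res.}, 24(2):383--413, 1999.

\bibitem[Kar00]{Kar00}
D.~R.~Karger.
Minimum cuts in near-linear time.
\emph{J.\ ACM}, 47(1):46--76, 2000.

\bibitem[Kou14]{Kou}
I.~Koutis.
Simple parallel and distributed algorithms for spectral graph
sparsification.
In \emph{Proc.\ SPAA}, 2014.

\bibitem[KPS25]{KPS}
S.~Khanna, A.~Putterman and M.~Sudan.
Efficient algorithms and new characterizations for CSP sparsification.
In \emph{Proc.\ STOC}, pages 407--416, 2025.

\bibitem[NI92]{NI}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning
subgraph of a $k$-connected graph.
\emph{Algorithmica}, 7:583--596, 1992.

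\bibitem[RR20]{RR20}
V.~Reis and T.~Rothvoss.
Linear size sparsifier and the geometry of the operator norm ball.
In \emph{Proc.\ SODA}, pages 2337--2348, 2020.

\bibitem[RR26]{RR26}
V.~Reis and T.~Rothvoss.
Linear-size $\ell_1$ sparsifiers.
arXiv:2606.28147, 2026.

\bibitem[SS11]{SS}
D.~A.~Spielman and N.~Srivastava.
Graph sparsification by effective resistances.
\emph{SIAM J.\ Comput.}, 40(6):1913--1926, 2011.

\bibitem[Vau26]{Vau}
T.~Vaughn.
Linear-size spectral sparsification by sign descent.
arXiv:2611.27907, 2026.

\end{thebibliography}

\end{document}
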